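\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Zen}{\operatorname{Z}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Schur's exponent problem for odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. For every $k\geq 2$ we construct a finite metabelian group of exponent $p^k$ whose Schur multiplier has exponent $p^{k+1}$. Thus the conjecture that the exponent of the multiplier divides the exponent of the group fails for every odd prime; the counterexamples of odd order known before were found by computer, for $p=3$ and $p=5$. In the opposite direction, we prove that the multiplier of a finite metabelian $p$-group $G$ always has exponent dividing $p\exp(G)$, and that the factor $p$ can be dropped if $G$ has class less than $p^2$, or if the elements of order $p$ in $\gamma_{p^2-2}(G)$ are central. This determines the largest exponent of the multiplier of a finite metabelian group of any given odd exponent.
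\end{abstract}

\end{frontmatter}

\section{Introduction}
Let $G$ be a finite group and let $\M(G)=H_2(G,\Z)$ be its Schur multiplier. We shall say that $G$ obeys Schur's bound if $\exp(\M(G))$ divides $\exp(G)$.

This is a property of the central extensions of $G$. If $Z$ is a central subgroup of a finite group $H$, then $Z\cap H'$ is a homomorphic image of $\M(H/Z)$. Conversely, $G$ has a covering group, that is, a finite group $H$ with a subgroup $Z\leq \Zen(H)\cap H'$ such that $H/Z\cong G$ and $Z\cong \M(G)$. Moreover the $p$-part of $\M(G)$ embeds in the multiplier of a Sylow $p$-subgroup, so the matter can be studied one prime at a time. These facts can be found in \cite[Kap. V, \S\S 23--25]{Hup}.

For an odd prime $p$, we follow \cite{Gue} in saying that an action on a group is $p$-central if it fixes all the elements of order $p$ of that group.\\

A conjecture usually attributed to Schur asserts that every finite group obeys Schur's bound. It holds for powerful $p$-groups \cite{LM}, for metabelian groups of prime exponent \cite{Mor}, and, when $p$ is odd, for $p$-groups of class at most $p$ and for metabelian $p$-groups acting $p$-centrally on themselves \cite{AKT}. A. J. Bayes, J. Kautsky and J. W. Wamsley \cite{BKW} found a counterexample of exponent $4$. The case of odd primes stayed open until M. Vaughan-Lee \cite{VL} obtained, by computer, counterexamples of exponent $5$ and of exponent $9$. To our knowledge no counterexample was known for any larger prime, which leaves the following question.\\

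{\bfseries Problem.} Is there a prime $p$ such that every finite $p$-group obeys Schur's bound?\\

Our first result shows that there is none.

\begin{thm}\label{main1}
Let $p$ be an odd prime and $q=p^k$, with $k\geq 2$. Then there is a finite $p$-group $G$ such that
\begin{description}
\item[(i)] $G$ is metabelian, of class at most $q$;
\item[(ii)] $G$ is generated by $4$ elements ($6$ if $p=3$);
\item[(iii)] $\exp(G)=q$;
\item[(iv)] $\exp(\M(G))=pq$.
\end{description}
\end{thm}

A related comparison of exponents appears in a paper of Y. Guerboussa \cite{Gue}. He proved that a group $A$ of automorphisms of a finite $p$-group $P$ has the same exponent as $[P,A]$, provided that it acts $p$-centrally on a certain subgroup $\gamma_p(P,A)$. In particular $H'$ and $H/\Zen(H)$ have the same exponent if the $p$-group $H$ acts $p$-centrally on $\gamma_p(H)$. His argument writes $[g,\sigma^p]$ as $x^{1+\sigma+\dots+\sigma^{p-1}}$, where $x=[g,\sigma]$, shows that the hypothesis turns this expression into $x^p$, and then proceeds through the successive $p$th powers of $\sigma$. He also observed that the conclusion fails for a Jordan block of size $p+1$ over $\F_p$, where the same expression is $x^{(\sigma-1)^{p-1}}$.

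We play these two behaviours against each other. In a metabelian group $H$ we have
\begin{equation}\label{norm}
[g^q,h]=[g,h]^{1+g+\dots+g^{q-1}}.
\end{equation}
The right side is $[g,h]^q$ if $H$ has class $2$, and it is $[g,h]^{(g-1)^{q-1}}$ if $H'$ has exponent $p$. We glue a group of each kind in such a way that the two values cancel. The $q$th powers then become central, while a commutator keeps order $pq$. It remains to make a product $[x_1,x_2][x_3,x_4]\cdots$ central without lowering its order. A relation of this shape already occurs in \cite{VL}; here its effect is controlled by a statement on polynomial differential forms over $\F_p$, and no machine computation is needed.\\

We turn next to upper bounds. P. Moravec \cite{Mor} proved that $\exp(\M(G))$ divides $\exp(G)^2$ for a metabelian group $G$. V. Z. Thomas \cite{Tho} conjectured that $\exp(\M(G))$ divides $p\exp(G)$ for every finite $p$-group. By following the right side of (\ref{norm}) along the sequence $g,g^p,g^{p^2},\dots$, we prove his conjecture for metabelian groups of odd order.

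\begin{thm}\label{main2}
Let $p$ be an odd prime and $G$ a finite metabelian $p$-group. Then $\exp(\M(G))$ divides $p\exp(G)$.
\end{thm}

Theorem \ref{main1} shows that this bound is attained. The factor $p$ disappears when the action is $p$-central, and the hypothesis is needed only far down the lower central series.

\begin{thm}\label{main3}
Let $p$ be an odd prime and $G$ a finite metabelian $p$-group. Then $G$ obeys Schur's bound in each of the following cases:
\begin{description}
\item[(i)] $G$ acts $p$-centrally on $\gamma_{p^2-2}(G)$;
\item[(ii)] $G$ has class less than $p^2$;
\item[(iii)] $G$ has exponent $p$.
\end{description}
\end{thm}

Case (i) extends the result of \cite{AKT} on metabelian groups quoted above. Case (iii) is Moravec's result; we include it because the same proof gives it. The group of Theorem \ref{main1} with $q=p^2$ has class at most $p^2$. Hence the bound in (ii) cannot be improved, and $\gamma_{p^2-2}(G)$ cannot be replaced by $\gamma_{p^2}(G)$ in (i).

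Taken together, the three theorems settle the metabelian case for odd exponents.

\begin{cor}\label{cor}
Let $e$ be an odd positive integer, and let $e^*$ be the product of $e$ and of the primes $p$ such that $p^2$ divides $e$. Then $\exp(\M(G))$ divides $e^*$ for every finite metabelian group $G$ of exponent $e$, and it equals $e^*$ for some such group.
\end{cor}

We do not decide whether Schur's bound can fail for a group of prime exponent $p\geq 7$, nor whether Thomas' conjecture holds for all finite $p$-groups.\\

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and modules are right modules. From now on $p$ is an odd prime.

Section 2 contains the construction for Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Section 3, which does not depend on Section 2.

\section{Central elements of large order in derived subgroups}

Throughout this section $q=p^k$ with $k\geq 2$. Put $m=2$ if $p>3$ and $m=3$ if $p=3$. All that we use about $m$ is that $m\geq 2$ and that $p$ does not divide $2m-1$.

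We begin with some calculations in the ring $S=\F_p[t_1,\dots,t_{2m}]$. The letters $a$ and $b$ stand for linear forms in $S$, and we write $a=\sum_i a_it_i$. Let $U$ be the $\F_p$-span of all the powers $a^{q-1}$. The indices are arranged in pairs $\{2l-1,2l\}$, and $i'$ denotes the other member of the pair containing $i$.

Let $\partial_i$ be the partial derivative with respect to $t_i$. Let $\partial_i^{[n]}$ be the $n$th divided derivative, so that $\partial_i^{[n]}f$ is the coefficient of $z^n$ in $f(t_1,\dots,t_i+z,\dots,t_{2m})$. These operators commute with one another. For $r\neq s$ we put
$$D_{rs}=\partial_r\partial_s^{[p]}-\partial_s\partial_r^{[p]}.$$
The equations $D_{rs}f=0$ are a modular analogue of the equations of F. John \cite{John} for integrals along lines.

\begin{lemma}\label{L1}
Let $f\in U$, and let $i,r,s$ be indices with $r\neq s$. Then
\begin{enumerate}
\item $D_{rs}f=0$ and $D_{rs}\partial_if=0$;
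\item $D_{rs}(t_r\partial_if)=\partial_s^{[p]}\partial_if$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $a_s\in\F_p$, we have $\partial_s^{[p]}a^n=\binom{n}{p}a_s^pa^{n-p}=\binom{n}{p}a_sa^{n-p}$. Hence $\partial_r\partial_s^{[p]}a^{q-1}$ is symmetric in $r$ and $s$, and $D_{rs}f=0$. The second equality follows because $D_{rs}$ commutes with $\partial_i$.

2. For any $\varphi\in S$, the product rule gives
$$D_{rs}(t_r\varphi)=t_rD_{rs}\varphi+\partial_s^{[p]}\varphi-\partial_s\partial_r^{[p-1]}\varphi.$$
Take $\varphi=\partial_if$. The first term vanishes by part 1. The last term is a scalar multiple of $\partial_s\partial_r^{p-1}\partial_if$. A product of $p+1$ first order derivatives, applied to $a^{q-1}$, produces the factor $(q-1)(q-2)\cdots(q-p-1)$, which is divisible by $p$. So the last term vanishes too.
\end{proof}

\begin{lemma}\label{L2}
Let $f\in U$, and assume that $\partial_s^{[p]}\partial_if=0$ for all $i,s$ with $s\neq i'$. Then $f=0$.
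\end{lemma}

\begin{proof}
Write $f=\sum_a\lambda_aa^{q-1}$ with $\lambda_a\in\F_p$, and put $n=q-p-2$. We have
$$\partial_s^{[p]}\partial_ia^{q-1}=(q-1)\binom{q-2}{p}a_ia_sa^{n}.$$
As $k\geq2$, Lucas' theorem gives $\binom{q-2}{p}\equiv-1 \pmod p$. Thus $\sum_a\lambda_aa_ia_sa^n=0$ whenever $s\neq i'$. Applying $\partial_r$, and noting that $n\equiv-2\pmod p$, we obtain
\begin{equation}\label{triple}
\sum_a\lambda_aa_ia_sa_ra^{n-1}=0
\end{equation}
for all $r$, whenever $s\neq i'$.

The left side of (\ref{triple}) is symmetric in $i,s,r$. If $s=i'$ and $r=i'$, then $r\neq s'$; so any three indices can be ordered in such a way that the second is not the partner of the first. Therefore (\ref{triple}) holds for all $i,s,r$. Multiply it by $t_i^pt_st_r$ and sum over the three indices. Since $\sum_ia_it_i^p=a^p$, the result is $\sum_a\lambda_aa^{p+2+n-1}=f$. Hence $f=0$.
\end{proof}

We now consider differential forms with coefficients in $S$. Put
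$$\beta(a,b)=a\,db-b\,da,\qquad \alpha=\sum_{l=1}^m\beta(t_{2l-1},t_{2l}),\qquad \langle a,b\rangle=a_1b_2-a_2b_1.$$
The construction rests on the next result.

\begin{prop}\label{P3}
Let $\mathcal{P}$ be a finite list of pairs $(a,b)$ of linear forms, and let $f\in S$ be homogeneous of degree $q-1$. If
\begin{equation}\label{rel}
\sum_{(a,b)\in\mathcal{P}}a^{q-1}\beta(a,b)=f\alpha,
\end{equation}
then $f=0$ and $\sum_{(a,b)\in\mathcal{P}}\langle a,b\rangle=0$.
\end{prop}

\begin{proof}
Write $\alpha=\sum_iy_i\,dt_i$, so that $y_{2l}=t_{2l-1}$ and $y_{2l-1}=-t_{2l}$. We have
$$d\bigl(a^{q-1}\beta(a,b)\bigr)=(q+1)a^{q-1}\,da\wedge db=a^{q-1}\,da\wedge db.$$
Taking the exterior derivative of (\ref{rel}), we obtain for all $i,j$
\begin{equation}\label{eta}
\eta_{ij}:=\partial_i(y_jf)-\partial_j(y_if)=\sum_{(a,b)\in\mathcal{P}}(a_ib_j-a_jb_i)\,a^{q-1}.
\end{equation}
In particular every $\eta_{ij}$ lies in $U$.

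For $i=2l-1$ and $j=2l$ we have $\eta_{ij}=t_i\partial_if+t_j\partial_jf+2f$. By Euler's formula, the sum of these $m$ polynomials is $(q-1+2m)f=(2m-1)f$. The choice of $m$ implies that $f\in U$.

Now let $i$ and $s$ be indices with $s\neq i'$. As $2m\geq4$, there is an index $r\notin\{i,i',s\}$; put $j=r'$. Then $j\notin\{i,i'\}$, so
$$\eta_{ij}=y_j\partial_if-y_i\partial_jf,\qquad\text{with } y_j=\pm t_r \text{ and } y_i=\pm t_{i'}.$$
Since $i'\notin\{r,s\}$, multiplication by $y_i$ commutes with $D_{rs}$, and Lemma \ref{L1}(1) gives $D_{rs}(y_i\partial_jf)=0$. It also gives $D_{rs}\eta_{ij}=0$. Hence $D_{rs}(t_r\partial_if)=0$, that is $\partial_s^{[p]}\partial_if=0$ by Lemma \ref{L1}(2). Lemma \ref{L2} now shows that $f=0$.

Finally, (\ref{eta}) with $i=1$ and $j=2$ becomes
$$\sum_{(a,b)\in\mathcal{P}}\langle a,b\rangle\,a^{q-1}=0.$$
Choose $\xi\in\F_q\setminus\F_p$, and evaluate this polynomial at the point $(1,\xi,0,\dots,0)$. If $\langle a,b\rangle\neq0$, then $(a_1,a_2)\neq(0,0)$, so $a$ takes the nonzero value $a_1+a_2\xi\in\F_q$, and $a^{q-1}$ takes the value $1$. Therefore $\sum_{(a,b)\in\mathcal{P}}\langle a,b\rangle=0$.
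\end{proof}

We can now describe the two groups to be glued. Let $F$ be the free group on $x_1,\dots,x_{2m}$. To $g\in F$ we attach the linear form whose $i$th coefficient is the exponent sum of $x_i$ in $g$, taken modulo $p$.

The first group is a truncation of the representation of W. Magnus \cite{Mag}. Let $R=S/(t_1,\dots,t_{2m})^{q+1}$, let $\m$ be the maximal ideal of $R$, and let $T$ be the free $R$-module with basis $dt_1,\dots,dt_{2m}$. We grade $T$ by the degree of the coefficients. Let $Q$ be the finite $p$-group consisting of the pairs $(\chi,\delta)\in(1+\m)\times T$, with the multiplication
$$(\chi,\delta)(\chi_1,\delta_1)=(\chi\chi_1,\ \delta\chi_1+\delta_1).$$
We identify $T$ with the abelian normal subgroup $\{(1,\delta)\}$. Conjugation by $(\chi,\delta)$ acts on $T$ as multiplication by $\chi$, and
\begin{equation}\label{comm}
[(\chi,\delta),(\chi_1,\delta_1)]=\delta(\chi_1-1)-\delta_1(\chi-1)\in T.
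\end{equation}
Map $F$ to $Q$ by $x_i\mapsto(1+t_i,dt_i)$, and let $(\chi(g),\delta(g))$ be the image of $g$.

The second group is the group $E$ of upper unitriangular $3\times3$ matrices over $\Z/pq\Z$. Map $F$ to $E$ by $x_1\mapsto1+e_{12}$, $x_2\mapsto1+e_{23}$, and $x_i\mapsto1$ for $i>2$. The image $w=1+e_{13}$ of $[x_1,x_2]$ is central of order $pq$.

Let $L$ be the image of $F$ in $Q\times E$. Then $L'\leq T\times\langle w\rangle$, and we write the elements of $L'$ as pairs accordingly.

\begin{lemma}\label{L4}
Let $g,h\in F$, and let $a,b$ be the linear forms attached to them. Then
\begin{enumerate}
\item the image of $[g,h]$ in $T$ is congruent to $-\beta(a,b)$ modulo $\m^2T$;
\item the image of $[g^q,h]$ in $L$ is $\bigl(-a^{q-1}\beta(a,b),\ w^{q\langle a,b\rangle}\bigr)$, and it is central in $L$;
\item $L$ is a metabelian $p$-group of class at most $q+1$.
\end{enumerate}
\end{lemma}

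\begin{proof}
1. We have $\chi(g)\equiv1+a\pmod{\m^2}$ and $\delta(g)\equiv da\pmod{\m T}$, and similarly for $h$. Now apply (\ref{comm}).

2. Use (\ref{norm}) in each of the two factors. In $R$ we have
$$1+\chi(g)+\dots+\chi(g)^{q-1}=(\chi(g)-1)^{q-1}\equiv a^{q-1}\pmod{\m^q}.$$
As $\m^{q+1}=0$, part 1 gives the first component. In $E$ we have $[g^q,h]=[g,h]^q=w^{q\langle a,b\rangle}$, which makes sense because $w^q$ has order $p$. Both $\m^qT$ and $w$ are central in $Q\times E$.

3. The group $T\times\langle w\rangle$ is abelian, $E$ has class $2$, and $\gamma_n(Q)\leq\m^{n-1}T$ for $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $c\in L'$ be the image of $[x_1,x_2][x_3,x_4]\cdots[x_{2m-1},x_{2m}]$. By Lemma \ref{L4}(1),
$$c=(v,w),\qquad\text{where } v\equiv-\alpha\pmod{\m^2T}.$$
Thus $c^q=(0,w^q)$ and $c^{pq}=1$. Let $N$ be the normal closure in $L$ of all the elements $[g^q,h]$ and $[c,h]$, with $g,h\in L$, and put $H=L/N$.

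We claim that $c^q\notin N$. We have $[c,L]\leq\m v\times1$, and the latter subgroup is normal in $Q\times E$. By Lemma \ref{L4}(2), every element of $N$ therefore has the form
$$\Bigl(\varphi v-\sum_{(a,b)\in\mathcal{P}}a^{q-1}\beta(a,b),\ \prod_{(a,b)\in\mathcal{P}}w^{q\langle a,b\rangle}\Bigr),$$
for some $\varphi\in\m$ and some finite list $\mathcal{P}$. If $c^q$ has this form, then
\begin{equation}\label{two}
\varphi v=\sum_{(a,b)\in\mathcal{P}}a^{q-1}\beta(a,b)\qquad\text{and}\qquad\sum_{(a,b)\in\mathcal{P}}\langle a,b\rangle=1.
\end{equation}
Suppose that the lowest nonzero homogeneous component $\varphi_n$ of $\varphi$ has degree $n<q-1$. Then $\varphi v$ has the nonzero component $-\varphi_n\alpha$ in degree $n+1<q$, which contradicts (\ref{two}). So $\varphi\in\m^{q-1}$, and $\varphi v=f\alpha$, where $-f$ is the component of $\varphi$ of degree $q-1$. The first equality in (\ref{two}) is now an equality between forms of degree $q$, so it holds over $S$. By Proposition \ref{P3} the sum in the second equality is $0$, a contradiction. The claim follows.

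Thus the image of $c$ in $H$ has order $pq$, and it lies in $\Zen(H)\cap H'$. Put $G=H/\Zen(H)$. Since $\Zen(H)\cap H'$ is a homomorphic image of $\M(G)$, the exponent of $\M(G)$ is divisible by $pq$. All the $q$th powers in $H$ are central, so $\exp(G)$ divides $q$. The group $G$ is generated by $2m$ elements, and by Lemma \ref{L4}(3) it is metabelian of class at most $q$. Finally, Theorem \ref{main2} shows that $\exp(\M(G))$ divides $p\exp(G)$. Hence $\exp(G)=q$ and $\exp(\M(G))=pq$.
\end{proof}

\section{$p$-central action and multipliers of metabelian groups}

In this section $G$ is a nontrivial finite metabelian $p$-group of exponent $q=p^k$, and $H$ is a finite $p$-group with a central subgroup $Z$ such that $H/Z=G$. Images in $G$ are denoted by bars. We shall bound the exponent of $H'$. When $H$ is a covering group, this bounds the exponent of $\M(G)$.

We write $G'$ additively and regard it as a module for $G$, and hence for $H$. The elements of $G$ induce commuting operators on it. Define two polynomials in $\Z[X]$ by
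$$\nu(X)=1+X+\dots+X^{q-1}=q+(X-1)\Delta(X).$$
Then
\begin{equation}\label{delta}
\Delta(X)=\sum_{n=2}^q\binom{q}{n}(X-1)^{n-2},\qquad X\Delta(X)=\sum_{n=1}^{q-1}(q-n)X^n.
\end{equation}
For $g\in G$ and $x\in G'$ we have $g^{-q}(gx)^q=1$, that is $x\nu(g)=0$. Thus
\begin{equation}\label{kill}
\text{the operators } q,\ \nu(g) \text{ and } \Delta(g)(g-1) \text{ annihilate } G'.
\end{equation}

The group $H'$ satisfies $H''\leq Z$, so it has class at most $2$. For $x,y\in H'$ we have $[x,y]^q=[x^q,y]=1$. As $p$ is odd, it follows that $x\mapsto x^q$ is an endomorphism of $H'$. To bound the exponent of $H'$ by a multiple of $q$, it is therefore enough to consider the commutators $[g,h]$.

\begin{lemma}\label{L5}
Let $g,h\in H$ and $x=[g,h]$, and let $y$ be an element of $H'$ with $\bar y=\bar x\Delta(g)$. Then $[y,g]$ and $[y,x]$ lie in $Z$, and
$$x^q\,[y,g]\,[y,x]^{1/2}=1.$$
\end{lemma}

\begin{proof}
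We have $[y,x]\in H''\leq Z$, and $[y,g]\in Z$ by (\ref{kill}). Both commutators depend only on $\bar y$.

Following R. Baer \cite{Baer}, we make $H'$ into an abelian group by setting $u+v=uv[v,u]^{1/2}$. Conjugation by $H$ preserves this addition, multiples coincide with powers, and commutation is biadditive. The map $H'\to G'$ is additive, and
$$u_1u_2\cdots u_n=\sum_iu_i+\frac12\sum_{i<j}[u_i,u_j].$$
We may take $y=x\Delta(g)$, calculated in this module.

Since $gx=g^h$ and $g^q$ is central, we have
$$1=g^{-q}(gx)^q=x^{g^{q-1}}\cdots x^gx.$$
In additive notation this reads
$$0=x\nu(g)+\frac12\sum_{0\leq j<i<q}[xg^i,xg^j].$$
The first term is $qx+y(g-1)=qx+[y,g]$. As $H''$ is central in $H$, we have $[xg^i,xg^j]=[xg^{i-j},x]$. By (\ref{delta}), the sum in the second term is therefore
$$\sum_{n=1}^{q-1}(q-n)[xg^n,x]=[yg,x]=[y,x].$$
The lemma follows.
\end{proof}

The next lemma is the step from $g$ to $g^p$.

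\begin{lemma}\label{L6}
For every $g\in G$, the operator $p\Delta(g)$ annihilates $G'$.
\end{lemma}

\begin{proof}
Put $\sigma(X)=1+X+\dots+X^{p-1}=p+(X-1)B(X)$. We have
$$\nu(X)\sigma(X^q)=\frac{X^{pq}-1}{X-1}=\nu(X^p)\sigma(X).$$
Since $X^q-1=(X-1)\nu(X)$, the left side is
$$pq+(X-1)\bigl(p\Delta(X)+\nu(X)^2B(X^q)\bigr).$$
Since $X^p-1=(X-1)\sigma(X)$, the right side is
$$pq+(X-1)\bigl(qB(X)+\Delta(X^p)\sigma(X)^2\bigr).$$
Comparing the two expressions and using (\ref{kill}), we find that $p\Delta(g)=\Delta(g^p)\sigma(g)^2$ on $G'$.

By (\ref{kill}) again, $\Delta(g^p)\sigma(g)(g-1)=\Delta(g^p)(g^p-1)$ annihilates $G'$. So $\sigma(g)$ acts as $p$ on the image of $\Delta(g^p)\sigma(g)$, and
$$p\Delta(g)=p\Delta(g^p)\sigma(g)\quad\text{on } G'.$$
After $k$ such steps we see that $p\Delta(g)$ is a multiple of $\Delta(g^q)=\Delta(1)=\binom q2$. This integer is divisible by $q$, so it annihilates $G'$.
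\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
With the notation of Lemma \ref{L5}, we have $y^p\in Z$ by Lemma \ref{L6}. As $[y,g]$ and $[y,x]$ are central, $[y,g]^p=[y^p,g]=1$ and $[y,x]^p=[y^p,x]=1$. Lemma \ref{L5} gives $x^{pq}=1$. Hence $\exp(H')$ divides $pq$, and it remains to take for $H$ a covering group of $G$.
\end{proof}

Under the hypotheses of Theorem \ref{main3}, only one term of $\Delta(g)$ survives. The argument for case (i) is the abelian form of the fact, proved in \cite{Gue}, that a $p$-central action lowers the orders of elements by one step at each commutation.

\begin{lemma}\label{L7}
Assume that $G$ satisfies one of the conditions (i), (ii), (iii) of Theorem \ref{main3}. Then for every $g\in G$,
$$\Delta(g)=\binom qp(g-1)^{p-2}\quad\text{on } G'.$$
Moreover, every product $(g_1-1)\cdots(g_{p-1}-1)$ with $g_i\in G$ annihilates $(q/p)G'$.
\end{lemma}

\begin{proof}
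Let $2\leq n\leq q$, and let $p^e$ be the largest power of $p$ dividing $n$. Then $\binom qn$ is $q/p^e$ times an integer prime to $p$, and $(g-1)^{n-2}$ maps $G'$ into $\gamma_n(G)$. We claim that the term $\binom qn(g-1)^{n-2}$ of $\Delta(g)$ annihilates $G'$ unless $e=1$.

For $e=0$ this is clear, so let $e\geq2$. This cannot happen in case (iii). In case (ii) we have $\gamma_n(G)=1$. In case (i), let $j\geq p^2-2$, and suppose that $\gamma_j(G)$ has exponent $p^i>1$. Then $p^{i-1}\gamma_j(G)$ is central in $G$, so $\gamma_{j+1}(G)$ is annihilated by $p^{i-1}$. Now
$$n-(p^2-2)\geq p^e-p^2+2\geq e,$$
and therefore $\gamma_n(G)$ is annihilated by $q/p^e$. The claim follows.

Thus $\Delta(g)$ acts on $G'$ as $(q/p)(g-1)^{p-2}\theta(g)$, where $\theta\in\Z[X]$ and $(q/p)\theta(1)=\binom qp$. As $\theta(1)$ is prime to $p$ and $g-1$ is nilpotent on $G'$, the operator $\theta(g)$ is invertible. By (\ref{kill}), it follows that $(q/p)(g-1)^{p-1}$ annihilates $G'$. We may then replace $\theta(g)$ by $\theta(1)$, which proves the first assertion.

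The group $G$ generates a commutative $\F_p$-algebra of operators on $(q/p)G'$. Let $J$ be the ideal of this algebra spanned by the operators $g-1$; it is nilpotent. The map $g\mapsto g-1$ induces a homomorphism from $G$ onto $J/J^2$, and we have just seen that $(g-1)^{p-1}=0$. Hence the $(p-1)$th power of every element of $J$ lies in $J^p$. Since $(p-1)!$ is invertible, these powers span $J^{p-1}$. So $J^{p-1}=J^p$, and $J^{p-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $g_1,g_2\in H$ and $x=[g_1,g_2]$. It suffices to prove that $x^q=1$. For each $g\in H$ choose $y_g\in H'$ with $\bar y_g=\bar x\Delta(g)$. By Lemma \ref{L7}, $\bar y_g$ is central in $G$ and has order dividing $p$. In particular $y_g\in\Zen_2(H)$, so $y_g$ centralizes $H'$.

Consider the $p+1$ elements $g_2$ and $g_1g_2^i$, $0\leq i<p$. We have
$$[g_2,g_1^{-1}]=x^{g_1^{-1}}\qquad\text{and}\qquad[g_1g_2^i,g_2]=x^{g_2^i}.$$
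So for each of these elements $g$, some commutator $x_1=[g,h]$ is conjugate to $x$. Since $x^q$ is central in $H$ and $\bar y_g$ is central in $G$, we have $x_1^q=x^q$ and $\bar x_1\Delta(g)=\bar y_g$. Lemma \ref{L5} now gives
\begin{equation}\label{last}
x^q[y_g,g]=1
\end{equation}
for each of the $p+1$ elements $g$.

Write $Z$ additively. The map $(\bar y,g)\mapsto[y,g]$, from $\Zen(G)\times H$ to $Z$, is a homomorphism in each variable. For $g=g_1g_2^i$, Lemma \ref{L7} yields
$$\bar y_g=\binom qp\,\bar x\,\bigl((g_1-1)+i(g_2-1)\bigr)^{p-2},$$
and each term in the binomial expansion of the right side is central in $G$, of order dividing $p$. Hence $[y_g,g]$ is a polynomial in $i$ of degree at most $p-1$, with coefficients in $Z$ of order dividing $p$. The coefficient of $i^{p-1}$ is $[y_{g_2},g_2]$.

The sum $\sum_{i=0}^{p-1}i^n$ is congruent modulo $p$ to $0$ for $0\leq n<p-1$, and to $-1$ for $n=p-1$. Therefore the sum of $[y_g,g]$ over our $p+1$ elements $g$ is zero. Multiplying the $p+1$ equalities (\ref{last}), we obtain $x^{q(p+1)}=1$, and so $x^q=1$.
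\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G$ be a finite metabelian group of exponent $e$, and let $P$ be a Sylow $p$-subgroup of $G$, of exponent $p^k$. The $p$-part of $\M(G)$ embeds in $\M(P)$. Its exponent divides $p^{k+1}$ by Theorem \ref{main2}, and it divides $p$ if $k=1$, by Theorem \ref{main3}(iii). Hence $\exp(\M(G))$ divides $e^*$.

Conversely, for each prime $p$ dividing $e$ let $p^k$ be the largest power of $p$ dividing $e$. Take for $G_p$ the group of Theorem \ref{main1} if $k\geq2$, and the elementary abelian group of order $p^2$ if $k=1$. The direct product of the groups $G_p$ is metabelian of exponent $e$. Its multiplier is the direct product of the groups $\M(G_p)$, and so has exponent $e^*$.
\end{proof}

\end{document}
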